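\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\Ric}{\mathrm{Ric}}

\title{\sc Ricci flows with unbounded curvature\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Giesen and Topping proved that every noncompact Riemann surface carries a
  complete immortal Ricci flow whose curvature is unbounded at every time. We
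  give a short proof, using two explicit barriers and the second derivative
  test.
\end{abstract}

\section{Introduction}

On a surface, the Ricci flow equation $\partial_t g=-2\Ric[g]$ reads
\[ \frac{\partial}{\partial t}g(t)=-2K[g(t)]\,g(t), \]
where $K$ is the Gaussian curvature. The classical theory of Hamilton
\cite{Ham82} and Shi \cite{Shi89} concerns complete solutions of bounded
curvature. Completeness alone gives half of such a bound at positive times,
since $K[g(t)]\ge-\frac1{2t}$ by a result of B.-L.~Chen \cite{Che09}. Giesen
and Topping showed that the other half can fail forever, and our aim is to
give an elementary proof of their theorem.

\begin{thm}[Main theorem; {\cite[Theorem 1.2]{GT13}}]
  \label{thm:main}
  Let $\Mf$ be a noncompact Riemann surface. There is a smooth conformal Ricci
  flow $\bigl(g(t)\bigr)_{t\in[0,\infty)}$ on $\Mf$ such that, for every
  $t\ge0$, the metric $g(t)$ is complete and $\sup_\Mf K[g(t)]=\infty$.
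\end{thm}

As in \cite{GT13}, and in the earlier higher-dimensional examples of
Cabezas-Rivas and Wilking \cite{CW15}, the initial metric is built from a
sequence of ever thinner and longer cigars. The difficulty is to show that each
cigar stays highly curved for a long time. In \cite{GT13} this is done by
applying Chen's pseudolocality theorem on the universal cover of a punctured
cigar, trapping the flow between two cigar solutions, running a continuity
argument to keep the pseudolocality theorem applicable, and finally invoking
Bol's isoperimetric inequality. The theorem also follows from the more
elaborate construction of \cite[Theorem 1.4]{GT16}.

The proof below needs none of these tools. We \emph{add} the cigars to a
complete metric $\bar g$ of constant nonpositive curvature. The flow stays
above $\bar g$, which makes it complete and also supplies the boundary
condition for a cigar to be a lower barrier. As upper barrier we take a
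hyperbolic cusp, which is infinite at the boundary of its domain and so
requires no boundary estimate. Between these two barriers, the second
derivative test finds a point of large curvature.

The closest earlier argument is due to Topping and Yin \cite{TY20}. To estimate
the curvature of the contracting cusp flow as $t\downarrow0$, they place
cigars below it and an expanding cusp above it, and use that a large conformal
factor at the origin then forces large curvature. We borrow this mechanism, and
Lemma \ref{lem:curv} is an elementary form of its last step. Hyperbolic upper
and lower barriers appear before that in \cite{GT11,Top14}. What we add is the
observation that the mechanism can be run on a single coordinate disc, for as
long as we wish, and that it then yields all of Theorem \ref{thm:main}.

To start the flow we use the following statement. Recall that, by
uniformisation, every noncompact Riemann surface has a complete conformal
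metric of constant curvature $0$ or $-1$.

\begin{thm}[Special case of {\cite[Theorem 1.3]{GT11}}]
  \label{thm:exist}
  Let $\bar g$ be a complete conformal metric of constant curvature
  $\kappa\in\{0,-1\}$ on a noncompact Riemann surface $\Mf$, and let
  $g_0\ge\bar g$ be a smooth conformal metric. Then there is a smooth conformal
  Ricci flow $\bigl(g(t)\bigr)_{t\in[0,\infty)}$ with $g(0)=g_0$ and
  $g(t)\ge\bar g$ for all $t\ge0$.
\end{thm}

Indeed, \cite{GT11} provides a flow from $g_0$ that lies above every Ricci flow
starting below $g_0$, in particular above $(1-2\kappa t)\bar g\ge\bar g$. It is
immortal unless $\Mf\cong\C$ and $g_0$ has finite area, which $g_0\ge\bar g$
excludes. The full theorem of \cite{GT11} is one of the inputs of \cite{GT13},
but this special case is much easier than the full theorem. For completeness,
Appendix \ref{app} derives it from textbook parabolic theory.

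Section \ref{sec:local} introduces the barriers (\S\ref{ssec:cf} and
\S\ref{ssec:barriers}) and proves a curvature estimate on one disc
(\S\ref{ssec:estimate}). Section \ref{sec:main} applies that estimate on a
sequence of discs to obtain Theorem \ref{thm:main}.

\section{Ricci flows between cigars and cusps}
\label{sec:local}

\subsection{The conformal factor}
\label{ssec:cf}

Write $\Disc_r=\{z\in\C:|z|<r\}$ and $\Disc=\Disc_1$, and let $\nabla$ and
$\Delta$ be the Euclidean gradient and Laplacian. The metric $u|\dz|^2$ has
curvature $K[u]=-\frac1{2u}\Delta\log u$, so the Ricci flow equation becomes
\begin{equation}
  \label{eq:flow}
  \partial_t u=\Delta\log u.
\end{equation}
By a \emph{solution} we always mean a smooth positive one. We use the standard
\emph{comparison principle}: if $\Omega\subset\C$ is a bounded domain and
$u_1,u_2$ are solutions on $[0,T]\times\overline\Omega$ with $u_1\le u_2$ at
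$t=0$ and on $[0,T]\times\partial\Omega$, then $u_1\le u_2$ throughout. This is
the weak maximum principle for $f=\log u_1-\log u_2$, which satisfies
\[ \partial_t f=u_1^{-1}\Delta f+\bigl(u_1^{-1}-u_2^{-1}\bigr)\Delta\log u_2, \]
where the last term is $f$ times a bounded function.

\subsection{The cigar and the cusp}
\label{ssec:barriers}

For $a\ge1$ we set
\begin{equation}
  \label{eq:cigar}
  r=r(a):=\ee^{-4a^2}<\tfrac1{10},\qquad
  \sigma_a(t,z):=\frac1{a\bigl(|z|^2+r^4\ee^{4at}\bigr)}.
\end{equation}
This is Hamilton's cigar soliton \cite{Ham88}, scaled to have curvature $2a$ at
its tip. It solves \eqref{eq:flow}, both sides being equal to
$-4\beta(|z|^2+\beta)^{-2}$ with $\beta=r^4\ee^{4at}$.

The hyperbolic cusp on $\Disc\setminus\{0\}$ has conformal factor
\[ h(z):=\frac1{|z|^2\log^2|z|}. \]
Since $\Delta\log h=2h$, the function $(c+2t)h$ solves \eqref{eq:flow} for
every $c>0$. Note that $h\ge1$, and that $h\to\infty$ both as $|z|\to0$ and as
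$|z|\to1$. The cigar starts below a multiple of the cusp:
\begin{equation}
  \label{eq:below}
  \sigma_a(0,\cdot)\le64a^3h\qquad\text{on }\Disc\setminus\{0\}.
\end{equation}
Indeed, as $\log^2(r^2)=64a^4$, this says that
$|z|^2\log^2|z|\le(|z|^2+r^4)\log^2(r^2)$. That is clear for $|z|\ge r^2$, and
it holds for $|z|\le r^2$ because $s^2\log^2s$ is increasing on $(0,1/\ee)$.

\subsection{A curvature estimate on the disc}
\label{ssec:estimate}

A metric that lies below a thin cylinder, but is large at the origin, has large
curvature somewhere.

\begin{lemma}
  \label{lem:curv}
  Let $b,r>0$, and let $u$ be smooth and positive on $\overline{\Disc_r}$ with
  \[ u(0)>\frac1{br^2}\qquad\text{and}\qquad
  u(z)\le\frac1{2b|z|^2}\quad\text{for }0<|z|\le r. \]
  Then $K[u]\ge b$ at some point of $\Disc_r$.
\end{lemma}

\begin{proof}
  Put $v=1/u$, so that $v\ge2b|z|^2$. The function $v-b|z|^2$ is less than
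  $br^2$ at the origin and at least $br^2$ on $\partial\Disc_r$, so it has an
  interior minimum. At that point $\Delta v\ge4b$ and
  $|\nabla v|^2=4b^2|z|^2\le2bv$, whence
  \[ K[u]=\frac v2\,\Delta\log v
  =\frac12\Bigl(\Delta v-\frac{|\nabla v|^2}{v}\Bigr)\ge\frac12(4b-2b)=b.
  \qedhere \]
\end{proof}

The two barriers keep the hypotheses of this lemma in force for a long time.

\begin{prop}
  \label{prop:disc}
  Let $a\ge1$, and let $u$ be a solution of \eqref{eq:flow} on
  $[0,a]\times\overline\Disc$ such that
  \begin{enumerate}
  \item[\rm(i)] $\sigma_a(0,\cdot)\le u(0,\cdot)\le\sigma_a(0,\cdot)+a$ on
    $\overline\Disc$;
  \item[\rm(ii)] $u\ge1/a$ on $[0,a]\times\partial\Disc$.
  \end{enumerate}
  Then $\sup_\Disc K[u(t,\cdot)]\ge a/10$ for every $t\in[0,a]$.
\end{prop}

\begin{proof}
  Let $r=\ee^{-4a^2}$ as in \eqref{eq:cigar}. On $\partial\Disc$ we have
  $\sigma_a\le1/a\le u$ by (ii). Together with (i), the comparison principle
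  gives $u\ge\sigma_a$. Hence for $t\in[0,a]$,
  \begin{equation}
    \label{eq:lower}
    u(t,0)\ge\frac1{ar^4\ee^{4a^2}}=\frac1{ar^3}>\frac{10}{ar^2}.
  \end{equation}

  Next, (i), \eqref{eq:below} and $h\ge1$ give $u(0,\cdot)\le65a^3h$. Since $u$
  is bounded, we have $u\le h$ on both boundary circles of the annulus
  $\{\delta<|z|<1-\delta\}$ for all $t\in[0,a]$, once $\delta>0$ is small.
  Comparison on these annuli gives $u\le(65a^3+2t)h\le67a^3h$ on
  $[0,a]\times(\Disc\setminus\{0\})$. For $0<|z|\le r$ we have
  $\log^2|z|\ge16a^4$, and therefore
  \begin{equation}
    \label{eq:upper}
    u(t,z)\le\frac{67a^3}{16a^4|z|^2}\le\frac5{a|z|^2}.
  \end{equation}
  By \eqref{eq:lower} and \eqref{eq:upper}, Lemma \ref{lem:curv} applies to
  $u(t,\cdot)$ with $b=a/10$.
\end{proof}

\section{A flow whose curvature is never bounded}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
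  Fix a complete conformal metric $\bar g$ on $\Mf$ of constant curvature $0$
  or $-1$. As $\Mf$ is noncompact, we can choose holomorphic charts
  $z_k:U_k\to\Disc_2$, $k\in\N$, onto the disc of radius $2$, such that the
  sets $U_k$ are pairwise disjoint and each compact set meets only finitely
  many of them. Write $\bar g=\bar u_k|\dz_k|^2$ on $U_k$, and pick
  $a_k\ge\max\{k,1\}$ so large that
  \begin{equation}
    \label{eq:ak}
    1/a_k\le\bar u_k\le a_k\qquad\text{on }\{|z_k|\le1\}.
  \end{equation}
  Take $\varphi\in C_c^\infty(\Disc_2,[0,1])$ with $\varphi=1$ on
  $\overline\Disc$, and define the smooth conformal metric
  \[ g_0:=\bar g+\sum_{k\in\N}\varphi(z_k)\,\sigma_{a_k}(0,z_k)\,|\dz_k|^2
  \ \ge\ \bar g. \]
  Theorem \ref{thm:exist} gives an immortal Ricci flow with $g(0)=g_0$ and
  $g(t)\ge\bar g$. In particular, $g(t)$ is complete for every $t\ge0$.

  On $\{|z_k|\le1\}$, the conformal factor of $g(t)$ equals
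  $\sigma_{a_k}(0,\cdot)+\bar u_k$ at $t=0$ and is at least $\bar u_k$ at all
  times. By \eqref{eq:ak}, it satisfies (i) and (ii) of Proposition
  \ref{prop:disc} with $a=a_k$. Given $t\ge0$, we conclude that
  \[ \sup_\Mf K[g(t)]\ge\frac{a_k}{10}\ge\frac k{10}
  \qquad\text{for every }k\ge t, \]
  and so $\sup_\Mf K[g(t)]=\infty$.
\end{proof}

\appendix
\section{Starting the flow}
\label{app}

Here we prove Theorem \ref{thm:exist} without appealing to \cite{GT11}. The
method is the usual exhaustion by Dirichlet problems, and we claim no novelty
for it. We need two classical facts about \eqref{eq:flow}, that is, about
$\partial_tu=\operatorname{div}(u^{-1}\nabla u)$, which is uniformly parabolic
as long as $u$ stays between two positive constants.

\begin{enumerate}
\item[(a)] On a closed disc, the Dirichlet problem with smooth positive initial
  and boundary data, compatible to all orders, has a solution for all $t\ge0$.
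  (On a finite time interval, the maximum principle confines $u$ to the range
  of the data. We may therefore modify the coefficient $u^{-1}$ outside that
  range and apply \cite[Theorem V.6.1]{LSU68}, followed by Schauder theory.)
\item[(b)] Solutions on $[0,T]\times\Omega$ that have the same smooth initial
  data and lie between the same two positive constants obey uniform $C^l$
  bounds, for each $l$, on compact subsets of $[0,T]\times\Omega$. (These are
  the local H\"older and Schauder estimates
  \cite[Theorems III.10.1 and IV.10.1]{LSU68}.)
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
  Lift everything to the universal cover $\Omega$ of $\Mf$, which is $\C$ or
  $\Disc$. Let $w(t,\cdot)$ and $u_0\ge w(0,\cdot)$ be the conformal factors of
  the lifts of the Ricci flow $(1-2\kappa t)\bar g$ and of $g_0$. Exhaust
  $\Omega$ by discs $\Omega_0\Subset\Omega_1\Subset\cdots$, and choose
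  $\chi_j\in C_c^\infty(\Omega_j,[0,1])$ with $\chi_j=1$ on $\Omega_{j-1}$. By
  (a), there is a solution $u_j$ on $[0,\infty)\times\overline{\Omega_j}$ with
  boundary values $w$ and initial data $\chi_ju_0+(1-\chi_j)w(0,\cdot)$. The
  comparison principle gives first $w\le u_j$, and then $u_j\le u_{j+1}$ on
  $\Omega_j$.

  Let $h_m$ be the conformal factor of the complete hyperbolic metric on
  $\Omega_m$, and choose $c_m$ with $u_0\le c_mh_m$. Since $h_m\to\infty$ at
  $\partial\Omega_m$, comparison on slightly smaller discs gives
  $u_j\le(c_m+2t)h_m$ on $\Omega_m$ for all $j>m$. By (b), the increasing
  sequence $u_j$ thus converges smoothly locally on $[0,\infty)\times\Omega$ to
  a solution $u\ge w$ with $u(0,\cdot)=u_0$.

  Any solution $\tilde u\ge w$ on $[0,\infty)\times\Omega$ with
  $\tilde u(0,\cdot)=u_0$ lies above each $u_j$ by comparison, and hence above
  $u$. If $\gamma$ is a deck transformation, then the conformal factor of
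  $\gamma^*(u|\dz|^2)$ is such a solution, so $\gamma^*(u|\dz|^2)\ge u|\dz|^2$.
  The same holds for $\gamma^{-1}$, which forces equality. Therefore $u|\dz|^2$
  descends to a Ricci flow on $\Mf$ with $g(0)=g_0$ and
  $g(t)\ge(1-2\kappa t)\bar g\ge\bar g$.
\end{proof}

\end{document}
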